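\documentclass[12pt,british]{article}
\usepackage{amsmath,amssymb,amsthm,babel,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{{\mathbb R}P^2}
\newcommand{\St}{\mathbb S^2}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Coin}{Coin}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Wecken property for $n$-valued maps of the projective plane~--~a proof by half-turns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{We give a short proof of the theorem of Gon\c{c}alves and Guaschi that the projective plane has the Wecken property for $n$-valued maps for all $n\geq 1$. Rotating the values of a map at each point $x$ by a half-turn about the line $x$ does not change the fixed point set, and for $n\geq 2$ we show that either the given map or the rotated one is homotopic to a constant. No information about braid groups is needed. We also give short proofs of their theorem on the $2$-sphere and of their formula for the Nielsen number of a non-split map.}
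\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ and $Y$ be compact, connected polyhedra, and let $n\geq 1$. An \emph{$n$-valued map} $\phi\colon X\multimap Y$ assigns to each $x\in X$, in a continuous manner, a set $\phi(x)$ of exactly $n$ points of $Y$. Write $F_n(Y)$ for the space of $n$-tuples of distinct points of $Y$, and $D_n(Y)$ for its quotient by the symmetric group $S_n$. Then $n$-valued maps and their homotopies may be identified with ordinary maps $X\to D_n(Y)$ and their homotopies~\cite{BG}. We call $\phi$ \emph{split}, and write $\phi=\{f_1,\ldots,f_n\}$, if it lifts through the covering $F_n(Y)\to D_n(Y)$ to a map $(f_1,\ldots,f_n)$. This is automatic when $X$ is simply connected.

If $Y=X$, let $\Fix(\phi)=\{x\in X \mid x\in\phi(x)\}$. Schirmer introduced a Nielsen number $N(\phi)$, whose definition is recalled in Section~\ref{sec:nielsen}, and established its basic properties.

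\begin{thm}[{\cite[Sections~5--7]{Sch1}}]\label{th:schirmer}
The number $N(\phi)$ is a homotopy invariant, and $\phi$ has at least $N(\phi)$ fixed points. If $\phi=\{f_1,\ldots,f_n\}$ is split, then $N(\phi)=N(f_1)+\cdots+N(f_n)$.
\end{thm}

The space $X$ has the \emph{Wecken property for $n$-valued maps} if every $\phi\colon X\multimap X$ can be deformed to have exactly $N(\phi)$ fixed points. Compact triangulable manifolds of dimension at least three have this property~\cite{Sch2}, but most surfaces fail to have it even for $n=1$. Our main purpose is to simplify the proof of the following theorem, which is due to Jiang~\cite{Ji} for $n=1$ and to Gon\c{c}alves and Guaschi for $n\geq 2$.

\begin{thm}[{\cite[Theorem~5]{GG}}]\label{th:main}
For every $n\geq 1$, each $n$-valued map $\phi\colon\rp\multimap\rp$ is homotopic to one with exactly $N(\phi)$ fixed points. If $n\geq 2$ then $N(\phi)=n$.
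\end{thm}

The proof in~\cite{GG}, the only earlier one that we know of for $n\geq 2$, depends on the structure of the braid groups of $\rp$, namely on the fact that the full twist is their only element of order two. This is used to show that $\phi$ splits~\cite[Lemma~14]{GG2}. It is then combined with the vanishing of $\pi_2(F_n(\rp))$ and a Barratt--Puppe sequence to count the homotopy classes. Finally, a representative of the non-constant class is built from maps $W_P$, which are shown by spherical geometry to be pairwise coincidence free.

We replace these steps by a symmetry. A point $x\in\rp$ is a line in $\R^3$. Let $R_x$ be the half-turn about this line, and set
\[
\phi^*(x)=R_x(\phi(x)).
\]
Then $\phi\mapsto\phi^*$ is an involution that preserves fixed point sets and homotopies. If $n\geq 2$, a degree argument shows that $\phi$ splits into maps that factor through $\St$ (Lemma~\ref{lem:lift}). The involution exchanges the two homotopy classes of maps $\rp\to\St$, so the first coordinate of either $\phi$ or $\phi^*$ is null-homotopic (Lemma~\ref{lem:turn}). One null-homotopic coordinate suffices to deform the whole map to a constant (Lemma~\ref{lem:null}), and the theorem follows. No result of~\cite{GG} or~\cite{GG2} is used.

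The paper is organised as follows. In Section~\ref{sec:prelim} we state the classical facts that we need and prove Lemma~\ref{lem:null}, which also settles the case of the sphere.

\begin{prop}[{\cite[Proposition~4(d)(i)]{GG}}]\label{prop:sphere}
If $n\geq 3$, then $\St$ has the Wecken property for $n$-valued maps.
\end{prop}

The case $n=2$ of the sphere, left open in~\cite{GG}, is treated in~\cite{BCES}. Theorem~\ref{th:main} is proved in Section~\ref{sec:proj}. Jiang's theorem is quoted in~\cite{GG}; we include a proof so that all values of $n$ are covered here.

Section~\ref{sec:nielsen} is independent of the rest, and deals with the remaining principal result of~\cite{GG}. Following the values of $\phi\colon X\multimap X$ around loops defines an action of $\pi_1(X,x_0)$ on $\phi(x_0)$. Let $H$ be its kernel, let $L'$ be the resulting permutation group, and let $q\colon\widehat X\to X$ be the covering associated with $H$. Then $\phi\circ q$ splits, say as $\{f_1,\ldots,f_n\}$. Choosing $z_0\in q^{-1}(x_0)$, we identify $i\in\{1,\ldots,n\}$ with $f_i(z_0)\in\phi(x_0)$.

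\begin{thm}[{\cite[Theorem~6]{GG}}]\label{th:form}
Suppose that $X$ is a closed orientable manifold, and that the stabiliser in $L'$ of each $i\in\{1,\ldots,n\}$ is trivial. If $I_0$ is a set of representatives of the orbits of $L'$, then $N(\phi)=\sum_{i\in I_0}N(q,f_i)$, where $N(q,f_i)$ is the Nielsen coincidence number.
\end{thm}

We derive this from the two projections of the graph of $\phi$, and we claim no novelty for that idea. Crabb~\cite{Cr} developed Nielsen theory for multivalued maps presented as a covering together with a single-valued map, and Staecker~\cite{St} proved that $N(\phi)$ is additive over the irreducible submaps of $\phi$. Gon\c{c}alves, Mau\'es and Vendr\'uscolo~\cite{GMV} have recently extended the formula to arbitrary stabilisers and to non-orientable manifolds.

\section{Preliminaries and the case of the $2$-sphere}\label{sec:prelim}

A map $h\colon\St\to\St$ is \emph{odd} (resp.\ \emph{even}) if $h(-u)=-h(u)$ (resp.\ $h(-u)=h(u)$) for all $u\in\St$. Besides Theorem~\ref{th:schirmer}, covering spaces and the Lefschetz--Hopf theorem, we use three classical facts.

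\begin{description}
\item[Borsuk's theorem.] An odd self-map of $\St$ has odd degree~\cite[Proposition~2B.6]{Ha}.
\item[Hopf's theorem.] Maps $\St\to\St$ are classified up to homotopy by their degree, and maps $\rp\to\St$ by their degree modulo~$2$~\cite[\S7]{Mi}.
\item[The Fadell--Neuwirth bundle.] If $M$ is a connected surface without boundary, the first projection $F_n(M)\to M$ is a fibre bundle, with fibre $F_{n-1}(M\setminus\{a\})$ over $a$~\cite{FN}. (To trivialise it near $a$, use homeomorphisms of $M$ that take $a$ to $y$ and depend continuously on $y$ in a small disc.)
\end{description}

Note also that for maps $h,h'\colon\St\to\St$,
\begin{equation}\label{eq:deg}
\text{if $h(u)\neq h'(u)$ for all $u\in\St$, then $\deg h=-\deg h'$,}
\end{equation}
because normalising $(1-t)h-th'$ gives a homotopy from $h$ to $-h'$.

The next lemma is a variant of the induction by which Fadell and Neuwirth proved that configuration spaces of punctured surfaces are aspherical.

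\begin{lem}\label{lem:null}
Let $X$ be $\St$ or $\rp$, and let $M$ be the complement of a finite, possibly empty, set in a closed connected surface. If the first coordinate of a map $(f_1,\ldots,f_n)\colon X\to F_n(M)$ is null-homotopic, then so is the map itself.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Lifting a null-homotopy of $f_1$ through the bundle $F_n(M)\to M$, we may assume that $f_1$ is constant, with value $a$ say. Then $(f_2,\ldots,f_n)$ maps $X$ to $F_{n-1}(M\setminus\{a\})$. The surface $M\setminus\{a\}$ has the homotopy type of a graph, so its fundamental group is free and its universal covering is contractible. As $\pi_1(X)$ is finite, $f_2$ lifts to this covering, and hence is null-homotopic in $M\setminus\{a\}$. Now apply the induction hypothesis to $M\setminus\{a\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
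An $n$-valued map $\phi$ of $\St$ splits as $\{f_1,\ldots,f_n\}$. By~\eqref{eq:deg}, $\deg f_1=-\deg f_2=\deg f_3=-\deg f_1$, so $f_1$ is null-homotopic. By Lemma~\ref{lem:null}, $\phi$ is homotopic to a constant $n$-valued map. This has $n$ fixed points, and its Nielsen number is $n$ by Theorem~\ref{th:schirmer}.
\end{proof}

\section{The case of the projective plane}\label{sec:proj}

Throughout this section, $p\colon\St\to\rp$ denotes the double covering.

\subsection{The case $n\geq 2$}\label{sec:multi}

We first deduce splitting from Borsuk's theorem. For other links between splitting and the Borsuk--Ulam property, see~\cite{GMV}.

\begin{lem}\label{lem:lift}
If $n\geq 2$, every $n$-valued map $\phi\colon\rp\multimap\rp$ has the form $\{p\circ g_1,\ldots,p\circ g_n\}$ for some maps $g_i\colon\rp\to\St$.
\end{lem}

\begin{proof}
Since $\St$ is simply connected, $\phi\circ p=\{p\circ h_1,\ldots,p\circ h_n\}$ for some maps $h_i\colon\St\to\St$. For each $u\in\St$, the $2n$ points $\pm h_j(u)$ are distinct. It suffices to show that each $h_i$ is even.

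Choose $j\neq i$. Applying~\eqref{eq:deg} to the pairs $(h_i,h_j)$ and $(h_i,-h_j)$ gives $\deg h_i=0$. It follows that $h_i(-u_0)=h_i(u_0)$ for some $u_0$. Otherwise, normalising $h_i(u)-th_i(-u)$ for $0\leq t\leq 1$ would deform $h_i$ to an odd map, contrary to Borsuk's theorem.

For every $u$, the point $h_i(-u)$ equals exactly one of $\pm h_1(u),\ldots,\pm h_n(u)$, since $p(-u)=p(u)$. These alternatives partition $\St$ into $2n$ closed sets. By connectedness, the alternative that holds at $u_0$ holds everywhere, so $h_i$ is even.
\end{proof}

For $x=p(u)\in\rp$, the half-turn about $x$ is given by
\[
R_x(v)=2\langle u,v\rangle u-v.
\]
It depends continuously on $x$, and it acts on $\St$ and on $\rp$ compatibly with $p$. For an $n$-valued map $\phi\colon\rp\multimap\rp$ and a map $g\colon\rp\to\St$, put
\[
\phi^*(x)=R_x(\phi(x))\qquad\text{and}\qquad g^*(x)=R_x(g(x)).
\]
Since $R_x$ is a bijection, $\phi^*$ is again an $n$-valued map.

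\begin{lem}\label{lem:turn}\mbox{}
\begin{enumerate}[(a)]
\item Both operations are involutions that take homotopic maps to homotopic maps, and $\Fix(\phi^*)=\Fix(\phi)$.
\item For every map $g\colon\rp\to\St$, either $g$ or $g^*$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The square of $R_x$ is the identity, the operations may be applied at each stage of a homotopy, and $R_x(x)=x$.

(b) Let $c$ be the constant map at a point $e\in\St$. For any unit vector $w$ orthogonal to $e$ and $0\leq t\leq\pi/2$, we have
\[
c^*\bigl(p(e\cos t+w\sin t)\bigr)=e\cos 2t+w\sin 2t.
\]
So $c^*$ maps the open disc $t<\pi/2$ homeomorphically onto $\St\setminus\{-e\}$, and its complement to $-e$. Thus $c^*$ has degree $1$ modulo~$2$. By Hopf's theorem, $g$ is homotopic to $c$ or to $c^*$. In the second case, $g^*$ is homotopic to $c^{**}=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $n\geq 2$]
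By Lemma~\ref{lem:lift}, we may write
\[
\phi=\{p\circ g_1,\ldots,p\circ g_n\},\qquad\text{and so}\qquad \phi^*=\{p\circ g_1^*,\ldots,p\circ g_n^*\}.
\]
By Lemmas~\ref{lem:turn}(b) and~\ref{lem:null}, one of $\phi$ and $\phi^*$ is homotopic to a constant $n$-valued map $\kappa$. By Lemma~\ref{lem:turn}(a), $\phi$ is then homotopic to $\kappa$ or to $\kappa^*$, and both of these have exactly $n$ fixed points. In particular, $N(\phi)\leq n$.

Since $\rp$ has the rational homology of a point, each $p\circ g_i$ has Lefschetz number $1$, and hence $N(p\circ g_i)\geq 1$. So $N(\phi)\geq n$ by Theorem~\ref{th:schirmer}.
\end{proof}

\begin{rem}
The proof also recovers the fact that there are exactly two homotopy classes when $n\geq 2$~\cite[Proposition~13]{GG}. All constant maps are homotopic, as $F_n(\rp)$ is connected, and a null-homotopy of $\kappa^*$ would lift to one of a map $c^*$. The coordinates of $\kappa^*$ are precisely the maps $W_P$ of~\cite{GG}. In our description, they are coincidence free simply because $R_x$ is injective.
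\end{rem}

\subsection{The single-valued case}

This subsection reproves Jiang's theorem~\cite{Ji}, and is not needed for $n\geq 2$. The following lemma is classical; compare~\cite{Ol}.

\begin{lem}\label{lem:odd}
Two odd maps $h,h'\colon\St\to\St$ of the same degree are homotopic through odd maps.
\end{lem}

\begin{proof}
Choose a path from $h(u)$ to $h'(u)$ for one point $u$ of the equator, and take its negative at $-u$. Since $\pi_1(\St)=0$, these paths extend to a homotopy from $h$ to $h'$ on half of the equator, and then by oddness on all of it. Extend this deformation of $h$ over the upper hemisphere, and by oddness over the lower one. We may thus assume that $h=h'$ on the equator.

On the upper hemisphere the two maps now differ by a class $\delta\in\pi_2(\St)=\Z$. They also differ by $\delta$ on the lower one, as the antipodal map reverses the orientations of both source and target. Hence $2\delta=\deg h-\deg h'=0$. So they are homotopic on the upper hemisphere relative to the equator, and we extend this homotopy by oddness.
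\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $n=1$]
A map $f\colon\rp\to\rp$ lifts to a map $h\colon\St\to\St$ that is even or odd. If $h$ is even, then $f$ satisfies the conclusion of Lemma~\ref{lem:lift}, and the proof of Section~\ref{sec:multi} applies unchanged. Suppose that $h$ is odd. Replacing $h$ by $-h$ if necessary, we have $\deg h=2k-1$ with $k\geq 1$.

An infinitesimal rotation defines a vector field on $\rp$ with a single zero $a$. In an affine chart centred at $a$ it is $z\mapsto iz$. Replace it on $|z|\leq 1$ by $z^k(\overline z-\frac12)^{k-1}$, and interpolate without zeros on $1\leq|z|\leq 2$. This is possible since both fields have winding number $1$ on this annulus. Let $b$ be the point $z=\frac12$. The new field $\xi$ vanishes only at $a$, with index $k$, and, if $k>1$, at $b$, with index $1-k$.

Choose a continuous function $\lambda\colon\rp\to\R$ with $\lambda(a)=1$ and $\lambda(b)=-1$. Lift $\lambda$ to an even function and $\xi$ to an odd tangent field on $\St$, and set
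\[
h'(u)=\frac{\lambda(u)u+\xi(u)}{\lVert\lambda(u)u+\xi(u)\rVert}.
\]
This map is odd, so it induces a self-map $f'$ of $\rp$, whose fixed points are the zeros of $\xi$. Near a zero, $f'$ displaces points in the direction of $\xi$ (at $a$) or of $-\xi$ (at $b$). As the dimension is two, the fixed point indices of $f'$ are the indices of $\xi$.

The fixed points of $h'$ are the two points over $a$, so $1+\deg h'=2k$ by the Lefschetz--Hopf theorem. By Lemma~\ref{lem:odd}, $f'$ is homotopic to $f$. Every fixed point of $f'$ has non-zero index. If $k>1$, then $a$ and $b$ lie in different Nielsen classes, because $h'$ fixes the points over $a$ and exchanges those over $b$. Therefore $f'$ has exactly $N(f')=N(f)$ fixed points.
\end{proof}

\section{Nielsen numbers of non-split maps}\label{sec:nielsen}

We recall Schirmer's definition~\cite{Sch1}. After a homotopy, $\Fix(\phi)$ may be assumed finite~\cite[Theorem~6]{Sch0}. Two fixed points are equivalent if they are joined by paths $\gamma$ and $\mu$ that are homotopic relative to their endpoints and satisfy $\mu(t)\in\phi(\gamma(t))$ for all $t$. The index of a fixed point $x$ is its index for the member of a local splitting of $\phi$ that fixes $x$. Then $N(\phi)$ is the number of classes whose total index is non-zero.

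The Nielsen coincidence number $N(\alpha,\beta)$ of two maps between closed oriented manifolds of the same dimension is defined in the same way from the coincidence index. Here two coincidences are equivalent if they are joined by a path $\omega$ such that $\alpha\circ\omega$ and $\beta\circ\omega$ are homotopic relative to their endpoints. This number is additive over the components of the source.

Let $X$ be a closed oriented manifold, let $G=\{(x,y)\mid y\in\phi(x)\}$ be the graph of $\phi\colon X\multimap X$, and let $\alpha,\beta\colon G\to X$ be the first and second projections. Since $\phi$ splits locally, $\alpha$ is an $n$-fold covering. We orient $G$ so that $\alpha$ preserves orientation.

\begin{lem}\label{lem:graph}
$N(\phi)=N(\alpha,\beta)$.
\end{lem}

\begin{proof}
The graph of a homotopy of $\phi$ is a covering of $X\times[0,1]$, and so is isomorphic to $G\times[0,1]$. Deforming $\phi$ therefore changes the pair $(\alpha,\beta)$ only by a homotopy of $\beta$, and we may assume that $\Fix(\phi)$ is finite.

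The map $x\mapsto(x,x)$ is a bijection from $\Fix(\phi)$ to the coincidence set $\Coin(\alpha,\beta)$. A path in $G$ is exactly a pair of paths $(\gamma,\mu)$ with $\mu(t)\in\phi(\gamma(t))$, so the two equivalence relations agree. Near $(x,x)$, the map $\alpha$ is an orientation-preserving homeomorphism, and $\beta\circ\alpha^{-1}$ is the member of the local splitting that fixes $x$. So the indices agree too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:form}]
The monodromy of $\alpha$ is the action of $\pi_1(X,x_0)$ on $\phi(x_0)$. Hence $G$ is the disjoint union of the components $G_i$, $i\in I_0$, where $G_i$ contains $(x_0,f_i(z_0))$ and is the covering associated with the stabiliser of $i$ in $\pi_1(X,x_0)$. By hypothesis, this stabiliser is $H$. The map of coverings $(q,f_i)\colon\widehat X\to G_i$ is therefore a homeomorphism, and it identifies the restriction of $(\alpha,\beta)$ to $G_i$ with the pair $(q,f_i)$. By Lemma~\ref{lem:graph}, $N(\phi)=\sum_{i\in I_0}N(q,f_i)$.
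\end{proof}

\end{document}
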